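\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{subsection}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{ques}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rema}[equation]{Remark}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{On invariant $p$-adic norms for the Weil representation}
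\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be any finite extension of $\Q_p$ and let $n\geq 2$. We show that the Weil representation of $\Mp_{2n}(F)$ with coefficients in $\mathbf{C}_p$ has no non-zero invariant seminorm, and that this remains true after twisting by any algebraic representation. We also show that no genuine smooth representation of rank $m$ has an invariant norm if $(m+1)(m+3)\leq 4n$. Both results come from a theorem on finite Fourier expansions: if a system of quadratic forms has no non-trivial common zero over $\mathbf{C}_p$, then the associated quadratic and linear phases generate exactly the sup norm. Its proof uses Witt vectors over a perfectoid torus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A smooth or locally algebraic representation of a $p$-adic group can embed in a unitary $p$-adic Banach representation only if it has an invariant norm. For generic representations of $\GL_n(F)$, where $F$ is a finite extension of $\Q_p$, the conjecture of Breuil--Schneider \cite{BS} predicts when such a norm exists, and many cases are known (see for instance \cite{Vig}, \cite{KdS}, \cite{CEGGPS}). The standard necessary condition is Emerton's bound on the exponents of Jacquet modules \cite{Eme}. Much less is known about small representations.

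The basic small representation is the Weil representation $\omega$ of the metaplectic group $\Mp_{2n}(F)$, realized on the space $\cS(F^n)$ of locally constant functions with compact support. With coefficients in $\overline{\Q}_\ell$ for $\ell\neq p$ the sup norm is invariant, and there is a good integral and modular theory \cite{Tri}. For $\ell=p$ the formulas defining $\omega$ involve powers of $p$, and one is led to the following question.

\begin{ques}\label{question}
Does the Weil representation with coefficients in $\mathbf{C}_p$, or some twist of it by an algebraic representation, admit an $\Mp_{2n}(F)$-invariant norm?
\end{ques}

Jacquet modules give no obstruction for $\omega$. Up to roots of unity its exponents are $|\det a|_F^{1/2}$, and their denominators are absorbed by the modulus character. The closest earlier results concern the sup norm. Ophir--de Shalit \cite{OdS} proved that the Fourier transform on $\cS(F)$ is discontinuous for it, and even has dense graph. Ophir \cite{Oph} studied the translates of the sup norm under the symplectic group when $F=\Q_p$, and proved that they are minimal and rigid among Heisenberg-invariant norms. These theorems do not exclude an invariant norm of some other kind. In a different direction, Shin \cite{Shin} constructed Weil representations in characteristic $p$ from abelian varieties.

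We answer Question~\ref{question} in the negative for every $F$ and every $n\geq 2$, including $p=2$. The rest of the introduction describes the two steps of the argument.

\subsection{Analytic side}\label{intro analytic}
Write $C=\mathbf{C}_p$ and fix a character $\psi_0:\Q_p\to C^\times$ with kernel $\Z_p$. Let $E$ be a finite-dimensional $\Q_p$-vector space and $\cQ$ a $\Q_p$-vector space of quadratic forms on $E$. A \emph{phase} is a function
$$x\longmapsto\psi_0(Q(x)+\lambda(x)),\qquad Q\in\cQ,\quad \lambda\in E^\vee .$$
We write $\delta(\cQ)$ for the dimension of the common zero locus of $\cQ$ in $E\otimes_{\Q_p}C$.

\begin{theo}[Theorem~\ref{thm: analytic}]\label{intro thm analytic}
Assume that $\delta(\cQ)=0$. Let $f$ be a locally constant $\cO_C$-valued function on a lattice in $E$, and let $\gamma>1$. Then $f$ is a finite linear combination of phases whose coefficients have absolute value at most $\gamma$.
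\end{theo}

With linear phases alone the expansion is unique, and the coefficients of $\one_{p^k\Z_p}$ on $\Z_p$ have absolute value $p^k$. The theorem says that the phases $\psi_0(ax^2+bx)$ remove these denominators almost entirely. Fresnel--de Mathan \cite{FdM} showed that every continuous function on $\Z_p$ is an \emph{infinite} sum of multiples of linear phases (see also \cite{Berger}). Such a series is only known to represent the function in the sup norm. We need finite identities, because they can be tested against an arbitrary invariant norm.

The proof runs as follows. We send $x$ to a point $(\epsilon^x,\epsilon^{Q(x)})$ of a perfectoid torus in characteristic $p$, with coordinates $(U,V)$. At all such points the Witt vector
$$Q([U]-1)-([\epsilon]-1)([V]-1)$$
is divisible by $([\epsilon]-1)^3$, although it has only order two. The extra divisibility makes its Teichm\"uller coefficients small in the norm generated by phases. On the other hand, the locus where these coefficients are small lies very close to the roots of unity in the untilted $U$-coordinates. It is therefore disconnected, and its idempotents give the required expansions.

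\subsection{Metaplectic side}
By an algebraic representation we mean a finite-dimensional algebraic representation over $C$ of $\mathrm{Res}_{F/\Q_p}\Sp_{2n}$.

\begin{theo}[Theorem~\ref{thm: Weil}]\label{intro thm Weil}
Let $n\geq 2$ and let $W$ be an algebraic representation. Then every $\Mp_{2n}(F)$-invariant seminorm on $\omega\otimes W$ is zero. In particular, every equivariant linear map from $\omega\otimes W$ to a unitary Banach representation vanishes.
\end{theo}

The Weil representation has rank one in the sense of Howe (Definition~\ref{def: rank}). The obstruction persists in higher rank.

\begin{theo}[Theorem~\ref{thm: rank}]\label{intro thm rank}
Let $\pi$ be a non-zero genuine smooth representation of $\Mp_{2n}(F)$ over $C$, of rank $m$. If $(m+1)(m+3)\leq 4n$, then $\pi$ has no invariant norm.
\end{theo}

In both proofs we shrink the support of a function in two ways. A torus element does it and multiplies the function by a half-integral power of $p$. A sum of unipotent elements does it with a smaller denominator, thanks to Theorem~\ref{intro thm analytic}. The resulting identity in the group algebra forces a non-zero vector to have norm zero.

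\subsection{Notation}
We normalize the absolute value of $C$ by $|p|=p^{-1}$. All seminorms are non-archimedean and $C$-homogeneous, and $|\cdot|_\infty$ is the sup norm. For a Banach algebra $S$ we write $S^\circ$ for its power-bounded elements and $\cM(S)$ for its Berkovich spectrum.

Let $d=[F:\Q_p]$. We fix a non-trivial smooth character $\psi$ of $F$ and write $\psi=\psi_0\circ\tau$, where $\tau(a)=\mathrm{Tr}_{F/\Q_p}(c_\psi a)$ with $c_\psi\in F^\times$. The normalized absolute value $|\cdot|_F$ and its square root are regarded as characters with values in $C^\times$, so that $|p^{-1}|_F$ is the element $p^d$ of $C$. Facts on smooth complex representations are transported to $C$ by a field isomorphism.

\section{Perfectoid tori and Weil representations: preliminaries}
This section collects the known results that we use.

\subsection{Perfectoid tori}\label{subsec: tori}
Let
$$P=C\langle X_1^{\pm1/p^\infty},\dots,X_D^{\pm1/p^\infty},Y_1^{\pm1/p^\infty},\dots,Y_l^{\pm1/p^\infty}\rangle$$
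with its Gauss norm. Its tilt $P^\flat$ is the analogous algebra over $C^\flat$ in variables $U_\nu,V_j$ (\cite{Sch}, Section~5). The map $h\mapsto h^\sharp$ from $P^\flat$ to $P$ is multiplicative and sends $U^aV^b$ to $X^aY^b$. On $P^{\flat\circ}$ it is additive modulo $pP^\circ$. We use the Witt vector Frobenius $\varphi$ and Fontaine's homomorphism of $\Z_p$-algebras
$$\theta:\mathrm{W}(P^{\flat\circ})\longrightarrow P^\circ,\qquad \sum_i p^i[h_i]\longmapsto\sum_i p^ih_i^\sharp .$$

\begin{prop}[\cite{Sch}, Lemma~6.4]\label{prop: Scholze}
Let $g_1,\dots,g_r\in P^{\flat\circ}$ and $0\neq\varpi\in\cO_{C^\flat}$. Let $B\subseteq P$ be the $P^\circ$-algebra generated by the elements $((g_i/\varpi)^\alpha)^\sharp$ for $\alpha\in\Z[1/p]_{\geq0}$, and let $\widehat B$ be its $p$-adic completion.

Then $S:=\widehat B[1/p]$ is the ring of functions on the rational subset $\{|g_i^\sharp|\leq|\varpi^\sharp|\text{ for all }i\}$, and $cS^\circ\subseteq\widehat B$ for every $c\in C$ with $|c|<1$.
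\end{prop}

We also need Shilov's idempotent theorem (\cite{Berk}, Theorem~7.4.1): if $S$ is a commutative Banach $C$-algebra, then the characteristic function of any open and closed subset of $\cM(S)$ is given by an idempotent of $S$.

\subsection{Weil representations and rank}\label{subsec: Weil}
Our reference is \cite{MVW}, Chapter~2. The group $\Mp_{2n}(F)$ is a non-split double cover of $\Sp_{2n}(F)$, and it splits canonically over unipotent radicals. A representation is \emph{genuine} if the non-trivial element of the kernel of the cover acts by $-1$. We write $N=\{\mathbf n(b)\mid b\in\Sym_n(F)\}$ for the unipotent radical of the Siegel parabolic subgroup, and $\mathbf m(a)$ for a lift of the element $a\in\GL_n(F)$ of its Levi subgroup. The conjugates of $N$ generate $\Mp_{2n}(F)$, since their images generate $\Sp_{2n}(F)$ and the cover is non-split.

Let $q$ be an invertible diagonal matrix of size $m$ over $F$. The Weil representation $\omega_q$ of $\Mp_{2k}(F)$ on $\cS(\Mat_{m\times k}(F))$ satisfies
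\begin{equation}\label{eq: Weil}
\mathbf n(b)\phi(x)=\psi\bigl(\tfrac12\tr(b\,x^{t}qx)\bigr)\phi(x),\qquad \mathbf m(a)\phi(x)=\zeta\,|\det a|_F^{m/2}\phi(xa),
\end{equation}
where $\zeta$ is a root of unity depending on $\mathbf m(a)$ and $q$. It is genuine exactly when $m$ is odd. The representation $\omega$ is the case $q=(1)$, $k=n$. Its even and odd parts are irreducible and inequivalent.

Let $\pi$ be a smooth representation of $N$. For $T\in\Sym_n(F)$, let $\pi_T$ be the largest quotient of $\pi$ on which $\mathbf n(b)$ acts by $\psi(\frac12\tr(Tb))$. A vector whose image in every $\pi_T$ is zero is itself zero. In particular, $N$ acts trivially if $\pi_T=0$ for all $T\neq0$.

\begin{defi}[cf.\ \cite{Howe}]\label{def: rank}
The \emph{rank} of a non-zero smooth representation $\pi$ of $\Mp_{2n}(F)$ is the largest rank of a matrix $T$ with $\pi_T\neq0$.
\end{defi}

Now let $n=m+k$ with $m,k\geq1$. Let $H$ be the unipotent radical of the standard parabolic subgroup with Levi factor $\GL_m\times\Sp_{2k}$, and put $J=H\rtimes\Mp_{2k}(F)\subseteq\Mp_{2n}(F)$. This group contains $N$. The center $Z\cong\Sym_m(F)$ of $H$ is the upper left block of $N$, and it is central in $J$. Let $\psi_q$ be the character $b\mapsto\psi(\frac12\tr(qb))$ of $Z$. The Schr\"odinger representation of $H$ with central character $\psi_q$ combines with $\omega_q$ to give a representation of $J$, again denoted by $\omega_q$, in which
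\begin{equation}\label{eq: Jacobi}
\mathbf n\begin{pmatrix}b_0&b_1\\ b_1^t&b_2\end{pmatrix}\phi(x)=\psi\bigl(\tfrac12\tr(qb_0)+\tr(qxb_1^t)+\tfrac12\tr(b_2\,x^tqx)\bigr)\phi(x).
\end{equation}
The following form of the Stone--von Neumann theorem is standard. For its use in the study of small representations, see \cite{Howe} and \cite{Wei}.

\begin{prop}\label{prop: SvN}
Every smooth representation of $J$ on which $Z$ acts by $\psi_q$ is isomorphic to $\omega_q\otimes\sigma$ for a smooth representation $\sigma$ of $J/H=\Mp_{2k}(F)$.
\end{prop}

\section{Analytic side}
In this section we prove Theorem~\ref{intro thm analytic}, together with a version for arbitrary $\delta(\cQ)$. We identify the given lattice in $E$ with $\Z_p^D\subseteq\Q_p^D$, and choose generators $Q_1,\dots,Q_l$ of $\cQ$ with coefficients in $\Z_p$.

\subsection{The norm generated by phases}
Let $A$ be the algebra of locally constant functions $\Z_p^D\to C$. For $f\in A$ put
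$$\|f\|_\cQ=\inf\Bigl\{\max_i|c_i|\ \Bigm|\ f=\sum_ic_i\chi_i\text{ on }\Z_p^D,\text{ a finite sum with phases }\chi_i\Bigr\}.$$
Phases form a group and take values in roots of unity. Hence $\|\cdot\|_\cQ$ is a submultiplicative norm and $|f|_\infty\leq\|f\|_\cQ$. It is translation invariant, since a translate of a phase is a phase times a root of unity. Fourier inversion on $(\Z/p^K)^D$ gives
\begin{equation}\label{eq: trivial bound}
\|f\|_\cQ\leq p^{KD}|f|_\infty\qquad\text{if $f$ is constant on the cosets of }p^K\Z_p^D .
\end{equation}
Let $\widehat A$ be the completion of $A$. Evaluation at any $x\in\Z_p^D$ extends continuously to $\widehat A$.

\begin{lemm}\label{lemm: idempotents}
Two idempotents of $\widehat A$ with the same value at every $x\in\Z_p^D$ are equal.
\end{lemm}

\begin{proof}
Their difference $a$ satisfies $a^3=a$ and vanishes at every point. Choose $f\in A$ with $\|a-f\|_\cQ<1$. Then $|f|_\infty<1$, so $f$ is topologically nilpotent by (\ref{eq: trivial bound}) applied to its powers. Hence $a=f+(a-f)$ is topologically nilpotent, and $a=\lim_i a^{3^i}=0$.
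\end{proof}

With $P$ as in Section~\ref{subsec: tori}, there is a homomorphism of norm at most one
$$\rho:P\longrightarrow\widehat A,\qquad X^aY^b\longmapsto\Bigl(x\mapsto\psi_0\bigl(\textstyle\sum_\nu a_\nu x_\nu+\sum_jb_jQ_j(x)\bigr)\Bigr).$$
For $x\in\Z_p^D$, let $\rho_x:P\to C$ be $\rho$ followed by evaluation at $x$, and let $z_x\in\cM(P)$ be the corresponding point. The map $x\mapsto z_x$ is continuous.

Put $\epsilon=(\psi_0(p^{-i}))_{i\geq0}\in\cO_{C^\flat}$, so that $\epsilon^\sharp=1$ and $|\epsilon-1|=p^{-p/(p-1)}\leq p^{-1}$. The tilt of $\rho_x$ is the homomorphism $P^\flat\to C^\flat$ given by $U_\nu\mapsto\epsilon^{x_\nu}$ and $V_j\mapsto\epsilon^{Q_j(x)}$. We denote it by $h\mapsto h(x)$. Thus $|\rho_x(h^\sharp)|=|h(x)|$.

\subsection{A localization lemma}
The next lemma converts disconnectedness into a bound for $\|\cdot\|_\cQ$.

\begin{lemm}\label{lemm: localization}
Let $g_1,\dots,g_r\in P^{\flat\circ}$ satisfy $\|\rho(g_i^\sharp)\|_\cQ\leq p^{-1}$, and let $\eta\in(0,1]$ be rational. Put
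$$\Sigma=\{z\in\cM(P)\mid |g_i^\sharp(z)|\leq p^{-\eta}\text{ for all }i\}.$$

Then $\Sigma$ contains every $z_x$. If $\Sigma_0$ is open and closed in $\Sigma$, then the function $e_0(x)=\one_{\Sigma_0}(z_x)$ satisfies $\|e_0\|_\cQ\leq p^{r\eta}$.
\end{lemm}

\begin{proof}
The first assertion holds because evaluation at $x$ has norm at most one. It follows that $e_0$ is locally constant.

Choose $\varpi\in\cO_{C^\flat}$ with $|\varpi|=p^{-\eta}$, and let $B$ and $S$ be as in Proposition~\ref{prop: Scholze}. For $\alpha\in\Z[1/p]_{\geq0}$ the element $(g_i^\alpha)^\sharp$ lies in $(g_i^\sharp)^{\lfloor\alpha\rfloor}P^\circ$. Therefore
$$\bigl\|\rho\bigl(((g_i/\varpi)^\alpha)^\sharp\bigr)\bigr\|_\cQ\leq p^{\eta\alpha-\lfloor\alpha\rfloor}\leq p^\eta .$$
As a $P^\circ$-module, $B$ is spanned by products of $r$ such elements, one for each $i$. So $\rho$ is bounded by $p^{r\eta}$ on $B$. It extends to a continuous homomorphism $\rho:S\to\widehat A$ with the same bound on $\widehat B$. Letting $|c|\to1$ in Proposition~\ref{prop: Scholze}, we get the same bound on $S^\circ$.

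Restriction gives a continuous map $\cM(S)\to\Sigma$. Shilov's theorem provides an idempotent $e\in S^\circ$ corresponding to the inverse image of $\Sigma_0$. The character $s\mapsto\rho(s)(x)$ of $S$ defines a point above $z_x$, so $\rho(e)(x)=e_0(x)$ for all $x$. By Lemma~\ref{lemm: idempotents} we have $\rho(e)=e_0$, which proves the bound.
\end{proof}

\subsection{Relations from Witt vectors}
We now construct the elements to which Lemma~\ref{lemm: localization} will be applied. Put $\mu=[\epsilon]-1$, and for $1\leq j\leq l$ define $\Xi_j$ and $h_{j,i}\in P^{\flat\circ}$ by
\begin{equation}\label{eq: Xi}
\Xi_j=Q_j([U_1]-1,\dots,[U_D]-1)-\mu\,([V_j]-1)=\sum_{i\geq0}p^i[h_{j,i}]\ \in \mathrm{W}(P^{\flat\circ}).
\end{equation}
This element lies in the subring $\mathrm{W}(\cO_{C^\flat}[U,V])$, and its $i$-th Witt coordinate is $h_{j,i}^{p^i}$. Hence
\begin{equation}\label{eq: level}
h_{j,i}\in\cO_{C^\flat}[U^{1/p^i},V^{1/p^i}].
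\end{equation}
For $v\geq0$ the homomorphism $\theta\circ\varphi^v$ kills $\mu$. Applying it to (\ref{eq: Xi}) gives the identity
\begin{equation}\label{eq: untilt}
Q_j(X_1^{p^v}-1,\dots,X_D^{p^v}-1)=\sum_{i\geq0}p^i(h_{j,i}^\sharp)^{p^v}\qquad\text{in }P^\circ .
\end{equation}

\begin{lemm}\label{lemm: cubic}
Let $u\geq1$ and $0\leq i<3u$. Then $|h_{j,i}(x)|^{p^u}\leq p^{-1}$ for all $j$ and all $x\in\Z_p^D$.
\end{lemm}

\begin{proof}
We work in $\mathrm{W}(\cO_{C^\flat})$. For $y\in\Z_p$ the binomial series gives $[\epsilon^y]-1\equiv y\mu\pmod{\mu^2}$. Since $Q_j$ is quadratic, the image $\Xi_j(x)=\sum_ip^i[h_{j,i}(x)]$ of $\Xi_j$ satisfies
$$\Xi_j(x)\equiv\mu^2Q_j(x)-\mu\cdot\mu Q_j(x)=0\pmod{\mu^3}.$$
Write $\mu=\sum_ip^i[\mu_i]$. As $\mu$ maps to zero in $\mathrm{W}(\cO_{C^\flat}/(\epsilon-1))$, we have $|\mu_i|^{p^i}\leq p^{-1}$. Choose $a\in\cO_{C^\flat}$ with $|a|^{p^u}=p^{-1}$. Then $\mu\in(p^u,[a])$, and so $\Xi_j(x)\in(p^{3u},[a])$. This means that the first $3u$ Teichm\"uller coefficients of $\Xi_j(x)$ are divisible by $a$.
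\end{proof}

We pass from this pointwise estimate to the norm $\|\cdot\|_\cQ$ by raising to a power $M$. It is essential that $M$ grows only linearly with $u$.

\begin{lemm}\label{lemm: small}
Let $u\geq1$, $0\leq i<3u$ and $M=3uD+1$. Then $g=h_{j,i}^{p^uM}$ satisfies $\|\rho(g^\sharp)\|_\cQ\leq p^{-1}$.
\end{lemm}

\begin{proof}
By (\ref{eq: level}), $h=h_{j,i}^{p^u}$ is a finite sum $\sum c_{a,b}U^aV^b$ with $c_{a,b}\in\cO_{C^\flat}$ and with all exponents in $p^{-3u}\Z$. Put $\widetilde h=\sum c_{a,b}^\sharp X^aY^b$, so that $h^\sharp\equiv\widetilde h\pmod{pP^\circ}$. The function $f=\rho(\widetilde h)\in A$ is constant on the cosets of $p^{3u}\Z_p^D$, and $|f|_\infty\leq p^{-1}$ by Lemma~\ref{lemm: cubic}. Now (\ref{eq: trivial bound}) gives
$$\|f^M\|_\cQ\leq p^{3uD-M}=p^{-1}.$$
Since $g^\sharp\equiv\widetilde h^M\pmod{pP^\circ}$ and $\rho$ has norm at most one, the lemma follows.
\end{proof}

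\subsection{Main results on the analytic side}

\begin{theo}\label{thm: analytic}
Assume that $\delta(\cQ)=0$. Then $\|f\|_\cQ=|f|_\infty$ for every $f\in A$.
\end{theo}

\begin{proof}
By translation invariance and the ultrametric inequality, it suffices to prove that $\|\one_{p^k\Z_p^D}\|_\cQ\leq1$ for each $k\geq1$. We fix $k$.

By the Nullstellensatz there are an integer $e\geq2$ and homogeneous polynomials $R_{\nu,j}$ over $C$ of degree $e-2$ such that $y_\nu^e=\sum_jR_{\nu,j}(y)Q_j(y)$ for all $\nu$. Hence there is a constant $c$ such that
\begin{equation}\label{eq: Null}
\max_\nu|y_\nu|^2\leq p^{2c}\max_j|Q_j(y)|
\end{equation}
for all vectors $y$ with entries in any valued extension of $C$.

Let $s$ be a positive integer, and put $u=4s$, $M=12sD+1$ and $\eta=s^{-2}$. We take $s$ so large that
\begin{equation}\label{eq: s large}
\eta p^s/M\geq12s\qquad\text{and}\qquad s\geq k+c+2 .
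\end{equation}
By Lemma~\ref{lemm: small}, the $12ls$ elements $h_{j,i}^{p^{4s}M}$ with $1\leq j\leq l$ and $0\leq i<12s$ satisfy the hypothesis of Lemma~\ref{lemm: localization}. Let $\Sigma$ be the resulting subset of $\cM(P)$, and let $z\in\Sigma$. For $i<12s$ we have
$$|h_{j,i}^\sharp(z)|^{p^{5s}}\leq p^{-\eta p^s/M}\leq p^{-12s}.$$
Thus every term on the right side of (\ref{eq: untilt}), with $v=5s$, has absolute value at most $p^{-12s}$ at $z$. By (\ref{eq: Null}),
\begin{equation}\label{eq: near torsion}
|X_\nu(z)^{p^{5s}}-1|\leq p^{c-6s}\qquad\text{for all }\nu .
\end{equation}

Put $\xi=X_\nu^{1/p^k}(z)$, and let $\zeta_0$ be a $p^{5s+k}$-th root of unity nearest to $\xi$. Every other such root $\zeta$ satisfies $|\xi-\zeta|\geq|\zeta_0-\zeta|$, and the product of the numbers $|\zeta_0-\zeta|$ is $p^{-5s-k}$. Factoring the left side of (\ref{eq: near torsion}) as $\prod_\zeta|\xi-\zeta|$, we obtain
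$$|\xi-\zeta_0|\leq p^{5s+k}\,p^{c-6s}\leq p^{-2}.$$
If $\zeta_0\neq1$, then $|\zeta_0-1|\geq p^{-1}$. So at every point of $\Sigma$ and for every $\nu$, the number $|X_\nu^{1/p^k}(z)-1|$ is either at most $p^{-2}$ or at least $p^{-1}$. Consequently
$$\Sigma_0=\{z\in\Sigma\mid|X_\nu^{1/p^k}(z)-1|\leq p^{-2}\text{ for all }\nu\}$$
is open and closed in $\Sigma$. Since $\rho_x(X_\nu^{1/p^k})=\psi_0(x_\nu/p^k)$, the point $z_x$ belongs to $\Sigma_0$ exactly when $x\in p^k\Z_p^D$. Lemma~\ref{lemm: localization} now gives
$$\|\one_{p^k\Z_p^D}\|_\cQ\leq p^{12ls\eta}=p^{12l/s}.$$
Letting $s\to\infty$ completes the proof.
\end{proof}

Dually, if $\delta(\cQ)=0$, then a distribution on $\Z_p^D$ that is bounded on phases is a measure, with the same bound. We also obtain a uniqueness statement.

\begin{coro}\label{coro: unique}
Assume that $\delta(\cQ)=0$. Then every seminorm on $\cS(E)$ that is invariant under translations and under multiplication by phases is a multiple of the sup norm.
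\end{coro}

\begin{proof}
Applying Theorem~\ref{thm: analytic} to a lattice containing the support of $\phi$, we get $\|f\phi\|\leq|f|_\infty\|\phi\|$ for all $f,\phi\in\cS(E)$. Hence the seminorm of a sum of functions with disjoint supports is the maximum of their seminorms. By translation invariance, $\|\phi\|=|\phi|_\infty\|\one_\Lambda\|$ whenever $\phi$ is constant on the cosets of a lattice $\Lambda$. Taking for $\phi$ the characteristic function of a larger lattice shows that $\|\one_\Lambda\|$ is independent of $\Lambda$.
\end{proof}

When $\cQ$ has non-trivial common zeros, we pay a factor $p$ for each dimension of the zero locus.

\begin{prop}\label{prop: general}
Let $\delta=\delta(\cQ)$ be arbitrary and let $\gamma>p^\delta$. Then there are a lattice $\Lambda\subseteq E$, finitely many phases $\chi_i$, and $c_i\in C$ with $|c_i|\leq\gamma$, such that
$$\one_{p\Lambda}=\sum_ic_i\chi_i\one_\Lambda .$$
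\end{prop}

\begin{proof}
The subspaces of codimension $\delta$ in $E\otimes C$ that meet the zero locus of $\cQ$ only at the origin form a non-empty Zariski open subset of a Grassmannian. The $\Q_p$-points of the Grassmannian are Zariski dense. So we can write $E=E_1\oplus E_2$ with $\dim E_2=\delta$ and $\delta(\cQ|_{E_1})=0$.

Fix a lattice $\Lambda_1\subseteq E_1$. By Theorem~\ref{thm: analytic} there is a finite expansion
$$\one_{p\Lambda_1}(y)=\sum_ia_i\psi_0(Q^{(i)}(y)+\lambda_i(y))\qquad(y\in\Lambda_1)$$
with $Q^{(i)}\in\cQ$, $\lambda_i\in E_1^\vee$ and $|a_i|\leq\gamma p^{-\delta}$. Extend each $\lambda_i$ by zero on $E_2$. Choose a lattice $\Lambda_2\subseteq E_2$ so small that $Q^{(i)}(y+y')-Q^{(i)}(y)\in\Z_p$ for all $i$, $y\in\Lambda_1$ and $y'\in\Lambda_2$. On $\Lambda=\Lambda_1\oplus\Lambda_2$, the same combination of phases equals $\one_{p\Lambda_1\oplus\Lambda_2}$. It remains to multiply it by $\one_{\Lambda_1\oplus p\Lambda_2}$, which on $\Lambda$ is $p^{-\delta}$ times a sum of linear phases.
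\end{proof}

\section{Metaplectic side}
In this section we deduce Theorems~\ref{intro thm Weil} and~\ref{intro thm rank}.

\subsection{Isotropic cones}
Let $q$ be as in Section~\ref{subsec: Weil}. We regard $E=\Mat_{m\times k}(F)$ as a $\Q_p$-vector space of dimension $dmk$, and we let $\cQ_{q,k}$ consist of the forms
$$x\longmapsto\tau\bigl(\tfrac12\tr(b\,x^tqx)\bigr),\qquad b\in\Sym_k(F).$$
Every $\Q_p$-linear form on $E$ is $x\mapsto\tau(\tr(qxb_1^t))$ for some $b_1\in\Mat_{m\times k}(F)$. Hence, by (\ref{eq: Jacobi}), multiplication by any phase is the action on $\omega_q$ of an element of $N\subseteq J$.

\begin{lemm}\label{lemm: cone}
If $m=2r+1$, then $\delta(\cQ_{q,k})\leq d\bigl(kr+\frac{r(r+1)}2\bigr)$. In particular, $\delta(\cQ_{q,k})=0$ if $m=1$.
\end{lemm}

\begin{proof}
We have $E\otimes_{\Q_p}C=\prod_\iota\Mat_{m\times k}(C)$ and $\Sym_k(F)\otimes_{\Q_p}C=\prod_\iota\Sym_k(C)$, where $\iota$ runs over the $d$ embeddings of $F$ in $C$. So the zero locus is the product of the varieties $\{x\mid x^t\iota(q)x=0\}$. The $k$ columns of such a matrix $x$ lie in a maximal isotropic subspace of $C^m$. These subspaces have dimension $r$, and they form a variety of dimension $r(r+1)/2$.
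\end{proof}

\subsection{Main results}

\begin{theo}\label{thm: Weil}
Let $n\geq2$ and let $W$ be an algebraic representation. Then every $\Mp_{2n}(F)$-invariant seminorm $\|\cdot\|$ on $\omega\otimes W$ is zero.
\end{theo}

\begin{proof}
We may assume that $W$ is irreducible, say of dimension $R$. Choose $\gamma>1$ with $\gamma^{R^2}<p^{d/2}$. By Theorem~\ref{thm: analytic} and Lemma~\ref{lemm: cone} for $m=k=1$, there is a finite expansion
$$\one_{p\cO_F}(y)=\sum_ic_i\,\psi(\tfrac12a_iy^2+b_iy)\qquad(y\in\cO_F)$$
with $a_i,b_i\in F$ and $|c_i|\leq\gamma$. Choose $K\geq2$ such that $\psi$ is trivial on every $b_ip^K\cO_F$, and put
$$\Omega=\cO_F\times(1+p^K\cO_F)\times\cO_F^{n-2}\subseteq F^n .$$
Let $n_i\in N$ be the element that acts on $\omega$ as multiplication by $\psi(\frac12a_ix_1^2+b_ix_1x_2)$, and put $f=\sum_ic_in_i\in C[N]$. On the space $\cS(\Omega)$ of functions supported in $\Omega$, the element $f$ acts as the idempotent $e$ given by multiplication by $\one_{p\cO_F}(x_1)$.

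The commutative group $N$ acts unipotently on $W$. Hence $f$ acts on $\cS(\Omega)\otimes W$ as $e\otimes1+\nu$, where $\nu$ commutes with $e\otimes1$ and $\nu^R=0$. It follows that
$$f'=1-(1-f^R)^R\in C[N]$$
acts on this space as $e\otimes1$. The coefficients of $f'$ have absolute value at most $\gamma^{R^2}$. Therefore
\begin{equation}\label{eq: cut}
\|e\one_\Omega\otimes w\|\leq\gamma^{R^2}\|\one_\Omega\otimes w\|\qquad\text{for all }w\in W .
\end{equation}

Let $t=\mathbf m(\diag(p^{-1},1,\dots,1))$. By (\ref{eq: Weil}) we have $t\one_\Omega=\zeta p^{d/2}e\one_\Omega$. Since $t$ has determinant one on $W$, it has an eigenvector $w\neq0$ whose eigenvalue has absolute value at most one. From (\ref{eq: cut}) we get
$$\|\one_\Omega\otimes w\|=\|t(\one_\Omega\otimes w)\|\leq p^{-d/2}\gamma^{R^2}\|\one_\Omega\otimes w\|,$$
so that $\|\one_\Omega\otimes w\|=0$.

The kernel of the seminorm is a subrepresentation. The stabilizer of $\one_\Omega$ is open, so its image in $\mathrm{Res}_{F/\Q_p}\Sp_{2n}$ is Zariski dense and it acts irreducibly on $W$. Thus the kernel contains $\one_\Omega\otimes W$. The functions $\phi$ for which $\phi\otimes W$ lies in the kernel form a subrepresentation of $\omega$ containing $\one_\Omega$. As $\Omega\cap(-\Omega)=\varnothing$, both the even and the odd part of $\one_\Omega$ are non-zero. Hence this subrepresentation is all of $\omega$.
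\end{proof}

\begin{theo}\label{thm: rank}
Let $\pi$ be a non-zero genuine smooth representation of $\Mp_{2n}(F)$ over $C$, of rank $m$. Assume that $(m+1)(m+3)\leq4n$.

Then $\pi$ has no invariant norm.
\end{theo}

\begin{proof}
If $m=0$, then $N$ acts trivially, and hence so does $\Mp_{2n}(F)$. This is impossible for a genuine representation, so $m\geq1$. The hypothesis gives $k:=n-m\geq1$. Conjugating by the Siegel Levi subgroup, we find an invertible diagonal matrix $q$ of size $m$ with $\pi_{\diag(q,0)}\neq0$. Let $\pi'$ be the largest quotient of $\pi$ on which $Z$ acts by $\psi_q$. Then $\pi'\neq0$, and $\pi'\cong\omega_q\otimes\sigma$ as a representation of $J$ by Proposition~\ref{prop: SvN}.

We first show that $\Mp_{2k}(F)$ acts trivially on $\sigma$. Suppose that $\sigma_{T}\neq0$ for some $T\in\Sym_k(F)$. By (\ref{eq: Jacobi}), evaluation at $x=0$ on $\omega_q$, tensored with $\sigma\to\sigma_T$, shows that $\pi_{\diag(q,T)}\neq0$. As $\pi$ has rank $m$, we must have $T=0$. So the Siegel unipotent radical of $\Mp_{2k}(F)$ acts trivially on $\sigma$, and therefore the whole group does. Since $\pi$ is genuine, it follows that $\omega_q$ is genuine, and $m=2r+1$ is odd.

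The hypothesis now reads $(r+1)(r+2)\leq n$, that is, $k>r(r+1)$. Put $D=dmk$ and $\delta=\delta(\cQ_{q,k})$. By Lemma~\ref{lemm: cone},
$$\delta\leq d\Bigl(kr+\frac{r(r+1)}2\Bigr)<d\Bigl(kr+\frac k2\Bigr)=\frac D2 .$$
Choose $\gamma$ with $p^\delta<\gamma<p^{D/2}$. Proposition~\ref{prop: general} gives a $\Z_p$-lattice $\Lambda\subseteq\Mat_{m\times k}(F)$ and an identity $\one_{p\Lambda}=\sum_ic_in_i\one_\Lambda$ in $\omega_q$, with $n_i\in N$ and $|c_i|\leq\gamma$. On the other hand, the element $t=\mathbf m(p^{-1}\cdot\mathrm{Id}_k)$ of $\Mp_{2k}(F)$ satisfies $t\one_\Lambda=\zeta p^{D/2}\one_{p\Lambda}$ by (\ref{eq: Weil}). Therefore
$$\Delta=t-\zeta p^{D/2}\sum_ic_in_i\ \in C[J]$$
kills the non-zero subspace $\one_\Lambda\otimes\sigma$ of $\pi'$.

Let $v\in\pi$ lift a non-zero vector of this subspace. Then $\Delta v$ is a finite sum of vectors of the form $zv_1-\psi_q(z)v_1$ with $z\in Z$ and $v_1\in\pi$. Choose a compact open subgroup $Z_0\subseteq Z$ containing all the elements $z$ that occur, and let $e$ be the projector of $\pi$ onto its $(Z_0,\psi_q)$-eigenspace. Then $e\Delta v=0$. As $Z$ is central in $J$, the vector $v'=ev$ satisfies $\Delta v'=0$. It is non-zero, because it has the same image in $\pi'$ as $v$. Any invariant seminorm on $\pi$ satisfies
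$$\|v'\|=\|tv'\|\leq p^{-D/2}\gamma\,\|v'\|,$$
and hence vanishes on $v'$. This completes the proof.
\end{proof}

\begin{rema}
The hypothesis $n\geq2$ in Theorem~\ref{thm: Weil} cannot be dropped. For $n=1$ the odd part of $\omega$ is supercuspidal, so the sup norm of matrix coefficients is an invariant norm on it. Genuineness cannot be dropped from Theorem~\ref{thm: rank}: for $n\geq 2$ the linear action of $\Sp_{2n}(F)$ on $\cS(F^{2n})$ has rank two and preserves the sup norm. The inequality in Theorem~\ref{thm: rank} is sharp for $m=1$. We do not claim that it is sharp for $m\geq3$.
\end{rema}

\end{document}
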